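# Long EF-equivalent non-isomorphic models of a given theory, in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyttinen and Tuuri found non-isomorphic models of cardinality $\lambda$ which long Ehrenfeucht–Fraïssé games cannot distinguish, for unstable theories and for superstable theories with DOP or OTOP. They assumed $\lambda=\lambda^{<\lambda}$. We obtain such models without cardinal arithmetic for every theory with the independence property and every countable superstable theory with DOP or OTOP. For each regular $\lambda>|T|$ and each tree with at most $\lambda$ nodes and no $\lambda$-branch, such a theory $T$ has $2^\lambda$ non-isomorphic models of cardinality $\lambda$ which are equivalent in the game played along the tree. This gives a dichotomy for countable supersimple theories in every regular uncountable cardinal.

## §0 Introduction

A model of cardinality $\lambda>\aleph_0$ of a countable classifiable theory is determined by an EF game of length $\omega$ whose moves have size $<\lambda$. For other theories one would like to show that much longer games do not suffice. Hyttinen and Tuuri [HT] did so for unstable theories, and for DOP and OTOP, in large enough $\lambda$ satisfying $\lambda=\lambda^{<\lambda}$. For successor $\lambda$ this is an instance of GCH.

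Väänänen asked what survives in ZFC, particularly in $\aleph_1$. Shelah [Sh836] constructed pairs equivalent for all lengths $\alpha<\lambda$ when $\lambda=\operatorname{cf}\lambda=\lambda^{\aleph_0}$. Havlin and Shelah [HvSh] treated games along trees, and [Sh907] removed the arithmetic assumption. These papers use structures built for the purpose. For a prescribed theory which is not strongly dependent, [Sh897] gives a consistency result for a stronger game. Here the theory is prescribed and the result is in ZFC.

**0.1 Definition.** Let $\lambda$ be regular and uncountable.

1) A *$\lambda$-clock* is a non-empty tree $\mathcal T$, possibly with many roots, with at most $\lambda$ nodes and no chain of order type $\lambda$. We write $\operatorname{lev}(t)$ for the level of $t$, and $t\restriction j$ for the node $\le t$ of level $j$.

2) The game on $M_1,M_2$ with clock $\mathcal T$ is played by AIS and ISO. In move $j$:

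- (a) AIS picks $t_j\in\mathcal T$ strictly above all $t_i$, $i<j$, and subsets of $M_1$ and $M_2$ of size $<\lambda$;
- (b) ISO picks a partial isomorphism $f_j\supseteq\bigcup_{i<j}f_i$ whose domain and range cover these subsets.

The first player who cannot move loses. The models are *$\mathrm{EF}_{\mathcal T,\lambda}$-equivalent* if ISO has a winning strategy.

The clock $\omega$ gives $L_{\infty,\lambda}$-equivalence. The disjoint union of all ordinals $\alpha<\lambda$ is a $\lambda$-clock, and gives equivalence for all these lengths at once.

**0.2 Theorem.** *Let $\lambda$ be regular and uncountable, $\mathcal T$ a $\lambda$-clock, and $T$ a complete first order theory.*

*1) Suppose $\varphi$ has the independence property in $T$, and $T_1\supseteq T$ is consistent with $|T_1|<\lambda$. Then $T_1$ has $2^\lambda$ pairwise $\mathrm{EF}_{\mathcal T,\lambda}$-equivalent models of cardinality $\lambda$ such that no function from one of them to another preserves both $\varphi$ and $\neg\varphi$.*

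*2) Suppose $T$ is countable and superstable with DOP or OTOP. Then $T$ has $2^\lambda$ pairwise $\mathrm{EF}_{\mathcal T,\lambda}$-equivalent, pairwise non-isomorphic models of cardinality $\lambda$.*

So Väänänen's question has a positive answer within atomless Boolean algebras, within the models of any completion of Peano arithmetic, and within differentially closed fields of characteristic zero. The proof also covers real closed fields (4.5). The dichotomy is 4.6.

Ehrenfeucht–Mostowski models preserve EF-equivalence but need not preserve non-isomorphism, since an isomorphism may send a generator to a term in several generators. We therefore need equivalent ordered graphs such that one cannot be copied even on finite tuples of the other. They are defined in §1, and this property, the main point of the paper, is proved in §2. The theories enter in §3 and §4.

Two ideas are taken from [Sh836]: ISO plays translations in free groups, and a generator records a clock value together with a bound on its use. Distinguishing EM models by stationary sets goes back to [Sh:c, VIII].

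Our models depend on the clock, whereas in [HT] one of the two models serves for all clocks. We do not treat singular $\lambda$, stable unsuperstable theories, or general unstable theories without the independence property.

## §1 The graphs

**1.1 Notation.** Fix a regular $\lambda>\aleph_0$ and a $\lambda$-clock $\mathcal T$. Let $U$ be the family of finite $u\subseteq\lambda$ with $0\in u$. Partition $S=\{\delta<\lambda:\operatorname{cf}\delta=\aleph_0\}$ into stationary sets $S_{\alpha,u}$, for $\alpha<\lambda$ and $u\in U$. For $\delta\in S_{\alpha,u}$ put $\alpha_\delta=\alpha$ and $u_\delta=u$. A *site* is a pair $(\xi,\gamma)$ with $\xi<\gamma<\lambda$.

**1.2 Claim.** *There are sets $P_\delta\subseteq\{(\xi,\gamma):\xi<\gamma<\delta\}$, for $\delta\in S$, with the following properties.*

*(a) Let $\delta<\delta'$ be in $S$ and let $\varepsilon<\delta$ be large enough. Suppose $(\xi_1,\gamma_1),(\xi_2,\gamma_2)$ are sites with $\gamma_1,\gamma_2\in[\varepsilon,\delta)$, and either $\xi_1=\xi_2$ or $\xi_1,\xi_2\ge\varepsilon$. Then both or neither belong to $P_{\delta'}$.*

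*(b) Let $\alpha<\lambda$ and $u\in U$, let $Z\subseteq\lambda$ be countable, and let $E\subseteq\lambda$ be a club. Then some limit point $\delta\in S_{\alpha,u}$ of $E$ satisfies the following. For every $\varepsilon<\delta$ and all but finitely many $\xi\in Z$, there are $\sigma<\sigma'$ and $\tau<\tau'$ in $E\cap[\varepsilon,\delta)$ with*
$$\{\xi\}\times[\sigma,\sigma')\subseteq P_\delta,\qquad(\{\xi\}\times[\tau,\tau'))\cap P_\delta=\emptyset .$$

*Proof.* Below, $\eta_\delta$ is an increasing $\omega$-sequence cofinal in $\delta$.

*Case 1: $\lambda=\aleph_1$.* Choose any $\eta_\delta$ and a bijection $k_\delta:\delta\to\omega$. Let
$$P_\delta=\{(\xi,\gamma):\xi<\gamma<\delta,\ \gamma\ge\eta_\delta(k_\delta(\xi))\}.$$

For (a), the set $X=\{\xi<\delta:\eta_{\delta'}(k_{\delta'}(\xi))<\delta\}$ is finite. Take $\varepsilon$ above $\xi$ and $\eta_{\delta'}(k_{\delta'}(\xi))$ for all $\xi\in X$. A site $(\xi,\gamma)$ with $\gamma\in[\varepsilon,\delta)$ then belongs to $P_{\delta'}$ iff $\xi\in X$.

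For (b), take any limit point $\delta\in S_{\alpha,u}$ of $E$ above $\sup Z$. Given $\varepsilon$, fix $\tau<\tau'$ in $E\cap[\varepsilon,\delta)$. All but finitely many $\xi\in Z$ satisfy $\eta_\delta(k_\delta(\xi))\ge\tau'$. For such $\xi$, any large enough $\sigma<\sigma'$ in $E\cap\delta$ will do.

*Case 2: $\lambda\ge\aleph_2$.* By club guessing [Sh:g, III], choose the $\eta_\delta$ so that for all $\alpha,u$, every club contains the range of $\eta_\delta$ for some $\delta\in S_{\alpha,u}$. Let $P_\delta$ consist of the sites $(\xi,\gamma)$ with $\gamma\in\bigcup_n[\eta_\delta(2n),\eta_\delta(2n+1))$.

For (a), take $\varepsilon$ above the finitely many values of $\eta_{\delta'}$ below $\delta$. For (b), guess the club $E\setminus(\sup Z+1)$. $\square_{1.2}$

**1.3 Definition.** 1) Let $Q=\mathcal T\times\lambda$. Let $V$ be the free abelian group on the disjoint union of $Q$ and $\mathcal T$, and list this basis as $\langle b_\zeta:\zeta<\lambda\rangle$. The *indices* of $y\in V$ are the $\zeta$ for which $b_\zeta$ has non-zero coefficient. Order $V$ by calling $y$ positive when the coefficient at its largest index is positive. Let $\Sigma(y)$ be the sum of the coefficients.

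2) For $\gamma<\lambda$, let $V_\gamma$ be the subgroup generated by $\{(t,\beta)\in Q:\operatorname{lev}(t)\le\gamma<\beta\}$.

3) For $u\in U$ define $\pi_u$ on $Q$ as follows, and extend it additively:
$$\pi_u(t,\beta)=\begin{cases}(t,\beta)&\text{if }\operatorname{lev}(t)\in u,\\ t\restriction\max(u\cap\operatorname{lev}(t))&\text{otherwise.}\end{cases}$$

4) A *step function* on $\delta$ is a function $h:\delta\to V$ which is constant on each piece of a partition of $\delta$ into finitely many intervals. We order the step functions on $\delta$ by their values at the first place where they differ.

Both orders are invariant under translation. The map $\pi_u$ preserves $\Sigma$. For $x\in V_\gamma$, the value $\pi_u(x)$ depends only on $x$ and $u\cap(\gamma+1)$.

**1.4 Definition.** For $e:\lambda\to\{0,1\}$ we define a linearly ordered graph $G_e$. Its vertices are of two kinds.

- (A) The *points* are the tuples $(\alpha,\xi,\gamma,x)$ with $\alpha<\lambda$, $(\xi,\gamma)$ a site, $x\in V_\gamma$ and $\Sigma(x)=e(\alpha)$. We call $\gamma$ the *height* and $x$ the *value*.
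- (B) The *lines* are the pairs $(\delta,h)$ with $\delta\in S$ and $h$ a step function on $\delta$. The height is $\delta$.
- (C) Edges join only points to lines. The point and line above are adjacent iff
$$\alpha=\alpha_\delta,\qquad(\xi,\gamma)\in P_\delta,\qquad\pi_{u_\delta}(x)=h(\gamma).$$
- (D) Points precede lines, and each kind is ordered lexicographically.

A step function is given by finitely many ordinals and members of $V$. Hence $|G_e|=\lambda$.

**1.5 Claim.** *Any two graphs $G_e,G_{e'}$ are $\mathrm{EF}_{\mathcal T,\lambda}$-equivalent.*

*Proof.* Replacing $t_j$ by $t_j\restriction j$, we may assume $\operatorname{lev}(t_j)=j$. Every move has $j<\lambda$. In move $j$, ISO picks $\beta_j<\lambda$ above $\beta_j^-=\sup_{i<j}\beta_i$ and above the heights of all vertices chosen by AIS. ISO then puts
$$g(\gamma)=(t_j,\beta_j)\qquad\text{for }\gamma\in[\beta^-_j,\beta_j).$$
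As $j\le\beta_j^-$, we have $g(\gamma)\in V_\gamma$. Now $g$ is defined on all of $\beta_j$.

For each $u\in U$, the function $\pi_u\circ g$ is a step function on $\beta_j$. Indeed, on the interval added in a move $i\notin u$ its value is $t_{\max(u\cap i)}$, and only finitely many moves belong to $u$.

Let $d(\alpha)=e'(\alpha)-e(\alpha)$. On the vertices of height $<\beta_j$, ISO plays
$$(\alpha,\xi,\gamma,x)\mapsto(\alpha,\xi,\gamma,\ x+d(\alpha)g(\gamma)),$$
$$(\delta,h)\mapsto(\delta,\ h+d(\alpha_\delta)(\pi_{u_\delta}\circ g)\restriction\delta).$$
This is a bijection onto the vertices of $G_{e'}$ of height $<\beta_j$, and it extends the earlier moves. It preserves the order, since it only translates last coordinates. It preserves adjacency and non-adjacency, since when $\alpha=\alpha_\delta$ it adds the same element to both sides of $\pi_{u_\delta}(x)=h(\gamma)$. $\square_{1.5}$

## §2 Tuples cannot copy the pattern

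If $e(\alpha)=0$ and $\alpha_\delta=\alpha$, then $(\alpha,\xi,\gamma,0)$ is a point of $G_e$, and it is adjacent to the line $(\delta,0)$ iff $(\xi,\gamma)\in P_\delta$. We show that if $e(\alpha)=1$, this pattern does not occur even on finite tuples.

**2.1 Definition.** 1) The *entries* of a vertex are the following ordinals, listed in a fixed manner, with each finite set in increasing order.

- For a point $(\alpha,\xi,\gamma,x)$: the ordinals $\alpha,\xi,\gamma$, the indices $\zeta$ of $x$, and for each such $\zeta$ the level of $t$, where $b_\zeta=(t,\beta)$.
- For a line $(\delta,h)$: the ordinals $\delta,\alpha_\delta$, the members of $u_\delta$, the left endpoints of the maximal intervals on which $h$ is constant, and the indices of the value on each interval.

2) The *shape* of a finite tuple of vertices records the kind of each vertex, the role of each place in its list of entries, all the integer coefficients, the relations $<$ and $=$ among all the entries, and the edges within the tuple.

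**2.2 Observation.** There are countably many shapes. The relations $<$ and $=$ between two vertices are determined by their shapes and the order relations between their entries. In particular, the shape of a tuple determines its quantifier free type.

**2.3 Claim.** *Assume $e(\alpha^*)=1$. Suppose that:*

*(a) each site $s$ is given a finite tuple $\bar v_s$ from $G_e$, and a colour from a fixed set of size $<\lambda$;*

*(b) each $\delta\in S$ with $\alpha_\delta=\alpha^*$ is given a finite tuple $\bar w_\delta$ from $G_e$.*

*Then there are such a $\delta$ and sites $s\in P_\delta$, $s'\notin P_\delta$ of the same colour such that $\bar v_s\bar w_\delta$ and $\bar v_{s'}\bar w_\delta$ have the same quantifier free type.*

*Proof.* **Stage A: thinning.** For each $\xi<\lambda$, use regularity to choose $A_\xi\subseteq(\xi,\lambda)$ of size $\lambda$ such that, as $\gamma$ ranges over $A_\xi$:

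- the colour of $(\xi,\gamma)$ and the shape of $\bar v_{\xi,\gamma}$ are constant;
- each entry of $\bar v_{\xi,\gamma}$ is either constant, in which case we call it *fixed*, or one-to-one, in which case we call it *moving*.

Next choose $A\subseteq\lambda$ of size $\lambda$ such that the shape and the places of the moving entries are the same for all $\xi\in A$, and each fixed entry is a constant or one-to-one function of $\xi\in A$.

Take uniform ultrafilters $D_\xi$ on $A_\xi$ and $D$ on $A$. "Almost always" refers to the ultrafilter of those sets $X$ of sites for which
$$\{\xi\in A:\{\gamma\in A_\xi:(\xi,\gamma)\in X\}\in D_\xi\}\in D.$$
By our choices:

$(*)_1$ Each entry of $\bar v_s$ either is almost always equal to one ordinal, or tends to $\lambda$, that is, almost always exceeds any given ordinal $<\lambda$. Moving entries tend to $\lambda$.

Let $L$ be the finite set of places in the tuple occupied by a point whose height is moving and whose value $x$ has $\Sigma(x)=1$. This set does not depend on $\xi\in A$. For $l\in L$, let $x^l_s$ be the value of the point in place $l$.

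**Stage B: choosing $u$.**

$(*)_2$ For each $l\in L$ there is $u^l\in U$ such that, whenever $u^l\subseteq u\in U$, no $y\in V$ satisfies $\pi_u(x^l_s)=y$ almost always.

[Why? Write $x^l_s=\sum_{k<m}c_k\,(t_{s,k},\beta_{s,k})$ in increasing order of indices. The number $m$ and the non-zero integers $c_k$ do not depend on $s$.

Suppose first that $\operatorname{lev}(t_{s,k})=j$ almost always, for some $k$ and $j$. Take $u^l=\{0,j\}$. For $u\supseteq u^l$, the map $\pi_u$ almost always fixes $(t_{s,k},\beta_{s,k})$ and sends no other member of $Q$ to it. So this pair occurs in $\pi_u(x_s^l)$. But $\beta_{s,k}$ exceeds the height of the point, and so tends to $\lambda$. Hence there is no constant value $y$.

Otherwise, by $(*)_1$, all the levels $\operatorname{lev}(t_{s,k})$ tend to $\lambda$. For each $k$ there is $j_k<\lambda$ such that $t_{s,k}\restriction j_k$ is not almost always equal to a single node. For if not, the constant nodes obtained at the levels $j<\lambda$ would form a chain of type $\lambda$ in $\mathcal T$. The same non-constancy then holds at every level $j\ge j_k$.

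Take $u^l=\{0\}\cup\{j_k:k<m\}$. Let $u\supseteq u^l$ and $j=\max u$. Almost always
$$\pi_u(x^l_s)=\sum_{k<m}c_k\,(t_{s,k}\restriction j).$$
A constant value $y$ would have $\Sigma(y)=1$, so some node would occur in it. For some $k$, that node would almost always equal $t_{s,k}\restriction j$, a contradiction.]

Fix $u\in U$ containing all the $u^l$. For $\xi\in A$ let
$$W_\xi=\{y\in V:\text{for some }l\in L,\ \{\gamma\in A_\xi:\pi_u(x^l_{\xi,\gamma})=y\}\in D_\xi\}.$$
Each $W_\xi$ is finite. By $(*)_2$, for each $y$ the set $\{\xi\in A:y\in W_\xi\}$ is not in $D$. Choosing its members one at a time, we obtain:

$(*)_3$ There is a countably infinite $Z\subseteq A$ such that the sets $W_\xi$, $\xi\in Z$, are pairwise disjoint.

**Stage C: choosing $\delta$ and $\xi$.** Let $\chi$ be large. Take a club $E\subseteq\lambda$ and an increasing continuous chain $\langle N_\varepsilon:\varepsilon\in E\rangle$ of elementary submodels of $(H(\chi),\in)$ with $N_\varepsilon\cap\lambda=\varepsilon$. Require the first model to contain the objects of §1, the sequences $\langle\bar v_s\rangle$ and $\langle A_\xi\rangle$, the set $u$, and $\sup Z$. Note that $y\in V$ belongs to $N_\varepsilon$ iff all its indices are $<\varepsilon$.

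Let $\delta\in S_{\alpha^*,u}$ be given by 1.2(b) for $Z$ and $E$, and put $\bar w=\bar w_\delta$. Let $F$ be the finite set of all values of the step functions occurring in $\bar w$. Choose $\varepsilon\in E\cap\delta$ so large that:

- every entry of $\bar w$ is either $<\varepsilon$ or $\ge\delta$;
- 1.2(a) holds for $\delta,\delta',\varepsilon$ whenever $(\delta',h)$ is a line of $\bar w$ with $\delta'>\delta$.

Thus $F\cap N_\delta\subseteq N_\varepsilon$. By $(*)_3$, choose $\xi\in Z$ with $W_\xi\cap F=\emptyset$ for which there are $\sigma,\sigma',\tau,\tau'$ as in 1.2(b). Write $\bar v_\gamma=\bar v_{\xi,\gamma}$.

Consider the following finitely many statements about $\gamma\in A_\xi$.

- (i) "$(\xi',\gamma')\in P_{\delta'}$", where $(\delta',h)$ is the line in a given place of $\bar v_\gamma$, and $(\alpha',\xi',\gamma',x)$ is a point of $\bar w$ with $\gamma'<\delta$.
- (ii) "$\pi_{u_{\delta'}\cap\delta}(x)=y$", where $x$ is the value of the point in a given place of $\bar v_\gamma$, $(\delta',h)$ is a line of $\bar w$, and $y\in F\cap N_\delta$.

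The parameters taken from $\bar w$ are $\xi',\gamma'$ in (i), and $u_{\delta'}\cap\delta$ and $y$ in (ii). All lie in $N_\varepsilon$. So there is $B\in D_\xi\cap N_\varepsilon$ on which each of these statements has a constant truth value. Put $B^*=B\cap[\varepsilon,\delta)$.

**Stage D: the type over $\bar w$.**

$(*)_4$ For $\gamma\in B^*$, the fixed entries of $\bar v_\gamma$ are $<\varepsilon$ and the moving entries lie in $[\varepsilon,\delta)$. Hence the order relations between the entries of $\bar v_\gamma$ and those of $\bar w$ do not depend on $\gamma\in B^*$.

[Why? We have $\bar v_\gamma\in N_\delta$, and the fixed entries belong to $N_\varepsilon$. If a moving entry belonged to $N_\varepsilon$, then so would $\gamma$, as that entry is a one-to-one function of $\gamma$.]

$(*)_5$ The quantifier free type of $\bar v_\gamma\bar w$ is the same for all but finitely many $\gamma\in B^*$.

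[Why? By 2.2 and $(*)_4$, only adjacency between a vertex of $\bar v_\gamma$ and a vertex of $\bar w$ needs checking. Let the two vertices be $(\alpha',\xi',\gamma',x)$ and $(\delta',h)$. The truth values of $\alpha'=\alpha_{\delta'}$ and $\gamma'<\delta'$ are constant on $B^*$ by $(*)_4$. If either is false there is no edge, so assume both are true.

*Case 1: the line is in $\bar v_\gamma$ and the point is in $\bar w$.* Then $\gamma'<\delta'<\delta$, so $\gamma'<\varepsilon$. The truth value of $(\xi',\gamma')\in P_{\delta'}$ is constant by (i).

The set $u_{\delta'}\cap(\gamma'+1)$ consists of fixed entries, so $\pi_{u_{\delta'}}(x)$ is an element $y$ independent of $\gamma$. By $(*)_4$, the number of the step of $h$ containing $\gamma'$ is also independent of $\gamma$. If all indices of the value on this step are fixed, then $h(\gamma')$ is constant. If one of them is moving, then $h(\gamma')=y$ for at most one $\gamma$. So adjacency is constant with at most one exception.

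*Case 2: the point is in $\bar v_\gamma$ and the line is in $\bar w$.* By $(*)_4$, the element $y=h(\gamma')\in F$ is independent of $\gamma$. As $\gamma'<\delta$, we have
$$\pi_{u_{\delta'}}(x)=\pi_{u_{\delta'}\cap\delta}(x)\in N_\delta .$$
So there is no edge for any $\gamma\in B^*$ unless $y\in N_\delta$ and the corresponding statement (ii) is true throughout $B$. Assume this is so. It remains to see that the truth value of $(\xi',\gamma')\in P_{\delta'}$ is constant on $B^*$.

If $\gamma'$ is fixed, then so is $\xi'$, being bounded by $\gamma'$, and we are done. If $\gamma'$ is moving, then $\delta'>\gamma'\ge\varepsilon$, so $\delta'\ge\delta$. For $\delta'>\delta$ apply 1.2(a), as $\xi'$ is either fixed or always $\ge\varepsilon$.

Finally, $\delta'=\delta$ is impossible when $\gamma'$ is moving. It gives $\alpha'=\alpha^*$, hence $\Sigma(x)=1$, so the place of our point is in $L$. It also gives $u_{\delta'}\cap\delta=u$. Thus $\pi_u(x)=y$ throughout $B\in D_\xi$. So $y\in W_\xi\cap F$, contrary to the choice of $\xi$.]

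The set $B$ is unbounded in $\lambda$ and belongs to $N_{\sigma'}$ and $N_{\tau'}$. Hence it meets each of $[\sigma,\sigma')$ and $[\tau,\tau')$ in an infinite set. Choose $\gamma_1$ in the first intersection and $\gamma_2$ in the second, avoiding the exceptions in $(*)_5$. Then $s=(\xi,\gamma_1)$ and $s'=(\xi,\gamma_2)$ are as required. $\square_{2.3}$

## §3 The case of the independence property

**3.1 Definition.** 1) A *template* $\Phi$ consists of a complete theory with Skolem functions, in a vocabulary $\tau_\Phi$, and a complete type in finite tuples $\langle\bar x_v:v\in H\rangle$ for each finite ordered graph $H$. These types must be coherent under embeddings of ordered graphs.

2) For an ordered graph $G$, the model $\mathrm{EM}(G,\Phi)$ is the Skolem hull of a family $\langle\bar a_v:v\in G\rangle$ whose finite subfamilies have the prescribed types.

3) A first order $\tau_\Phi$-formula $\psi(\bar x,\bar y)$ *defines the edges* if, for every $G$, $\psi(\bar a_v,\bar a_w)$ holds exactly when $v,w$ are adjacent.

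**3.2 Claim.** *Suppose $|\tau_\Phi|<\lambda$ and $\psi$ defines the edges. Then there are $2^\lambda$ pairwise $\mathrm{EF}_{\mathcal T,\lambda}$-equivalent models of the form $\mathrm{EM}(G,\Phi)$, each of cardinality $\lambda$, such that no function from one to another preserves $\psi$ and $\neg\psi$.*

*Proof.* Let $M_e=\mathrm{EM}(G_e,\Phi)$. Distinct vertices have distinct tuples, because in a larger graph some vertex is adjacent to just one of them. So $|M_e|=\lambda$.

Each element of $M_e$ is a term in finitely many $\bar a_v$, and a partial isomorphism of ordered graphs induces an isomorphism of the corresponding Skolem hulls. So 1.5 shows that the $M_e$ are pairwise equivalent.

Suppose $e(\alpha^*)=0$, $e'(\alpha^*)=1$, and $f:M_e\to M_{e'}$ preserves $\psi$ and $\neg\psi$. For each site $s=(\xi,\gamma)$, and each $\delta$ with $\alpha_\delta=\alpha^*$, write
$$f(\bar a_{(\alpha^*,\xi,\gamma,0)})=\bar\rho_s(\bar a_{\bar v_s}),\qquad f(\bar a_{(\delta,0)})=\bar\rho_\delta(\bar a_{\bar w_\delta}).$$
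Here $\bar\rho_s,\bar\rho_\delta$ are tuples of terms, and $\bar v_s,\bar w_\delta$ are tuples from $G_{e'}$. Colour $s$ by $\bar\rho_s$, and take $\delta,s,s'$ from 2.3. The images belonging to $s$ and $s'$ have the same type over the image belonging to $\delta$. But $s\in P_\delta$ and $s'\notin P_\delta$, so $\psi$ distinguishes them, a contradiction.

Now use the $2^\lambda$ functions $e$ with $e(2\alpha)\ne e(2\alpha+1)$ for all $\alpha$. For any two distinct such functions $e,e'$ there is $\alpha^*$ as above. $\square_{3.2}$

*Proof of 0.2(1).* Add Skolem functions to $T_1$ and complete it. By the independence property, for each finite graph there are tuples $\bar a_v=\bar b_v\bar c_v$ in a model of $T_1$ such that $\varphi(\bar b_v,\bar c_w)$ holds iff $v,w$ are adjacent.

The Ramsey theorem for finite ordered graphs ([NR], [AH]) says that for finite $H$ and $n,k<\omega$ there is a finite $H'$ such that every $k$-colouring of $[H']^{\le n}$ depends, on some induced copy of $H$, only on the isomorphism type. By compactness we get a template for $T_1$ in which $\varphi(\bar b_v,\bar c_w)$ defines the edges. This is the usual construction; see [LaSh]. Apply 3.2. $\square$

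## §4 The case of DOP and OTOP

For these theories the edges are defined by an infinitary formula, so the template must omit a type. For linear orders this is done in [Sh:c, X.2.5B] and [BLS, §1]. For graphs, Morley's method needs a partition theorem which is consistent but not provable; compare [Bo]. We shall find a countable template in a forcing extension and then use absoluteness.

In this section $T$ is countable and complete, and all tuples are finite. An *a-model* is an $\mathbf F^a_{\aleph_0}$-saturated model. The *dimension* of a stationary regular type in a model is the size of a maximal Morley sequence there. Recall that $T$ is *classifiable* if it is superstable with neither DOP nor OTOP.

**4.1 Facts.** We use the following known results.

(A) ([Sh:c, XII §4]; see [LU].) If $T$ is superstable with OTOP, there is a type $q(\bar x,\bar y,\bar z)$ with this property. For every graph $G$ there are $M\models T$ and tuples $\bar a_v$, $v\in G$, such that $v,w$ are adjacent iff $M$ realizes $q(\bar a_v,\bar a_w,\bar z)$.

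(B) ([Sh:c, X §2, proof of 2.5]; see [HM].) If $T$ is superstable with DOP, there are types $q(\bar x,\bar y,\bar z)$ and $p(\bar z',\bar z)$ with these properties. The type $p_{\bar c}=p(\bar z',\bar c)$ is complete, stationary and regular whenever $\bar a\bar b\bar c$ realizes $q$. For every graph $G$ there are an a-model $M$ and tuples $\bar a_v$ such that $v,w$ are adjacent iff $p_{\bar c}$ has uncountable dimension in $M$ for some $\bar c\in M$ realizing $q(\bar a_v,\bar a_w,\bar z)$.

(C) The property "$T$ is superstable with DOP or OTOP" is absolute between $\mathbf V$, $\mathbf L[T]$ and the generic extensions of $\mathbf L[T]$. This is Shoenfield's theorem applied to the characterizations by countable objects in [Sh:c, X and XII]. In particular, given superstability and NDOP, OTOP is equivalent to the absence of a prime model over some independent pair of countable models.

(D) ([Sh289, §4].) Every model of ZFC + GCH has a class generic extension satisfying ZFC and the following. For every well-ordered graph $H$, $n<\omega$ and cardinal $\theta$, there is a well-ordered graph $H'$ with $H'\to(H)^n_\theta$. That is, every colouring of $[H']^n$ by $\theta$ colours depends, on some induced ordered copy of $H$, only on the isomorphism type.

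**4.2 Definition.** 1) A *witness* for $T$, with its associated property $\Psi(\bar x,\bar y)$, is one of the following.

- ($\alpha$) A type $q(\bar x,\bar y,\bar z)$. Here $\Psi(\bar a,\bar b)$ says that $q(\bar a,\bar b,\bar z)$ is realized.
- ($\beta$) For superstable $T$, such a type $q$ together with a defining scheme which gives a non-algebraic global type definable over $\bar c$ whenever $\bar a\bar b\bar c$ realizes $q$. Call its restriction to $\bar c$, which is stationary, $p_{\bar c}$. Here $\Psi(\bar a,\bar b)$ says that $p_{\bar c}$ has an uncountable Morley sequence for some $\bar c$ realizing $q(\bar a,\bar b,\bar z)$.

2) Given a witness, we define a countable theory $T^+\supseteq T$ and a type $\Gamma$. Add a predicate $R(\bar x,\bar y)$ and functions $\bar C(\bar x,\bar y)$, with axioms saying that $R(\bar x,\bar y)$ implies each formula of $q(\bar x,\bar y,\bar C(\bar x,\bar y))$. In case ($\alpha$) let
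$$\Gamma=\{\neg R(\bar x,\bar y)\}\cup q(\bar x,\bar y,\bar z).$$

In case ($\beta$) add also functions $\bar F(\bar x,\bar y,r)$ and $\bar K_n(\bar z)$ for $n<\omega$. Add axioms saying that if $R(\bar x,\bar y)$ holds and $r_0,\dots,r_n$ are distinct, then the $\bar F(\bar x,\bar y,r_i)$ form a Morley sequence in $p_{\bar C(\bar x,\bar y)}$. Add to $\Gamma$ the formulas saying that $\bar z'$ realizes the non-forking extension of $p_{\bar z}$ over $\bar z$ and all the $\bar K_n(\bar z)$. The defining scheme expresses these conditions by sets of first order formulas.

3) We say $T$ *codes graphs* if for some witness the following holds. For every graph $G$, some model of $T^+$ omitting $\Gamma$ contains tuples $\bar a_v$ such that $R(\bar a_v,\bar a_w)$ holds iff $v,w$ are adjacent.

**4.3 Claim.** *1) In an uncountable model of $T^+$ omitting $\Gamma$, $R$ is equivalent to $\Psi$. Hence any isomorphism between the reducts of two such models to the vocabulary of $T$ preserves $R$ and $\neg R$.*

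*2) If $T$ is superstable with DOP or OTOP, then $T$ codes graphs.*

*Proof.* 1) The functions $\bar C$ and $\bar F$ show that $R$ implies $\Psi$. The converse is immediate in case ($\alpha$). In case ($\beta$), an uncountable Morley sequence in $p_{\bar c}$ has a member independent over $\bar c$ from the countable set $\bigcup_n\bar K_n(\bar c)$. So $\Psi\wedge\neg R$ would give a realization of $\Gamma$.

2) For OTOP, take the model from 4.1(A), interpret $R$ as $\Psi$, and let $\bar C$ choose realizations.

For DOP, take $M$ from 4.1(B) and let $\theta=|M|+2^{\aleph_0}$. Choose one type from each non-orthogonality class of regular types having uncountable dimension in $M$. Add $\theta$ realizations of each, independent over $M$, and take an a-prime model. It has size $\theta$.

Non-orthogonal regular types over finite subsets of an a-model have the same dimension. So the uncountable dimensions have become $\theta$. A regular type of countable dimension is orthogonal to all the added types, so its maximal Morley sequences remain maximal.

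Repeat this $\omega$ times. In the union, each $p_{\bar c}$ has dimension at most $\aleph_0$ or exactly $\theta$.

We check that no non-edge $v,w$ acquires $\Psi$. Suppose $\bar c$ realizes $q(\bar a_v,\bar a_w,\bar z)$ in the model $M''$ obtained in one step from $M'$, and $p_{\bar c}$ has uncountable dimension in $M''$. If $p_{\bar c}$ were orthogonal to $M'$, then all but countably many members of a Morley sequence in it would be indiscernible over $M'$ together with the added realizations. This is impossible in an a-prime model. So $p_{\bar c}$ is non-orthogonal to a stationary regular type $p'$ over a finite $\bar d\in M'$. Then $p'$ has uncountable dimension in $M''$, and hence in $M'$. As $M'$ is an a-model, it contains some $\bar c'$ with the type of $\bar c$ over $\bar a_v\bar a_w\bar d$. The type $p_{\bar c'}$ is non-orthogonal to $p'$, so $\Psi(\bar a_v,\bar a_w)$ already held in $M'$.

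In the union, interpret $R$ as $\Psi$. Let $\bar C$ choose a suitable $\bar c$, and let $\bar F$ index a Morley sequence in $p_{\bar c}$ by the whole model. Whenever $p_{\bar c}$ has countable dimension, let the $\bar K_n(\bar c)$ list a maximal Morley sequence. This model satisfies $T^+$ and omits $\Gamma$. $\square_{4.3}$

**4.4 Claim.** *Let $T$ be superstable with DOP or OTOP. Then there are a witness and a template $\Phi$ with countable vocabulary such that every $\mathrm{EM}(G,\Phi)$ satisfies $T^+$ and omits $\Gamma$, and $R$ defines the edges.*

*Proof.* The conclusion is $\Sigma^1_1$ in $T$. Indeed, the witness and $\Phi$ are countable objects, and the demands on them are arithmetical. In particular, omitting $\Gamma$ says that for each type of $\Phi$ and each tuple of terms, the type contains the negation of the corresponding instance of some formula of $\Gamma$.

So it suffices to prove the conclusion in the extension of $\mathbf L[T]$ given by 4.1(D). Work there. By 4.1(C) and 4.3(2), $T$ codes graphs. Fix a witness for this, and add Skolem functions to $T^+$.

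Let $\mathfrak c=2^{\aleph_0}$. Using ordered disjoint sums, choose well-ordered graphs $H_i$, for $i<\mathfrak c^+$, such that:

- $H_0$ contains every finite ordered graph;
- $H_i$ embeds in $H_j$ for $i<j$;
- $H_{i+1}\to(H_i)^n_{\mathfrak c}$ for every $n$.

An *$n$-approximation* assigns a complete type to each isomorphism type of ordered graphs with fewer than $n$ vertices. It is *realized on $H_i$* if some model of $T^+$ omitting $\Gamma$ contains a family $\langle\bar a_v:v\in H_i\rangle$ which obeys it and on which $R$ defines adjacency. It is *good* if it is realized on every $H_i$. The empty $0$-approximation is good, as $T$ codes graphs.

Given a good $n$-approximation, realize it on $H_{i+1}$, and colour each $n$-element set by the type of its tuples in increasing order. A homogeneous copy of $H_i$ realizes an $(n+1)$-approximation extending the given one. There are at most $\mathfrak c$ approximations, so one of them occurs for unboundedly many $i$, and is therefore good.

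The union of an increasing $\omega$-sequence of good approximations is the required template. $\square_{4.4}$

*Proof of 0.2(2).* Apply 3.2 to the template of 4.4, with $\psi=R$. By 4.3(1), the reducts of the resulting models are pairwise non-isomorphic. $\square$

**4.5 Remark.** The proof of 4.4 used only that $T$ codes graphs in the extension. So the conclusion of 0.2(2) holds for any countable theory which provably codes graphs. Real closed fields are an example.

Given a graph $G$, take a real closed field $k$ containing algebraically independent elements $a_v$, $v\in G$. Work in the real closed field of Puiseux series over $k$, with $t$ a positive infinitesimal. Let $M$ be the relative algebraic closure of the field generated over $k(t)$ by the series $\exp(a_va_wt)$, for adjacent $v,w$. The type
$$\Big\{\ \big|z-\sum_{n\le m}(a_va_wt)^n/n!\,\big|<t^m\ :\ m<\omega\ \Big\}$$
has $\exp(a_va_wt)$ as its only realization among the Puiseux series. The products $a_va_w$, taken over unordered pairs, are linearly independent over $\mathbb Q$. So these exponentials are algebraically independent over $k(t)$. Hence $M$ realizes the type iff $v,w$ are adjacent. This gives a witness of kind ($\alpha$), with $\bar a_v=(a_v,t)$.

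**4.6 Conclusion.** *Let $T$ be countable and complete, and either superstable or unstable without the strict order property. This includes every countable supersimple theory. Let $\lambda$ be regular and uncountable. Then exactly one of the following holds.*

*(a) $T$ is classifiable, and any two $\mathrm{EF}_{\omega,\lambda}$-equivalent models of $T$ of cardinality $\lambda$ are isomorphic.*

*(b) For every $\lambda$-clock $\mathcal T$, there are $2^\lambda$ pairwise non-isomorphic, pairwise $\mathrm{EF}_{\mathcal T,\lambda}$-equivalent models of $T$ of cardinality $\lambda$.*

*Proof.* For classifiable $T$, models of cardinality $\lambda$ are determined by their $L_{\infty,\lambda}$-theories. This is [Sh:c, XIII.1.1] for $\lambda>2^{\aleph_0}$, and the improvement in [BuSh] gives all uncountable $\lambda$. So (a) holds, and (b) fails for the clock $\omega$.

If $T$ is superstable and not classifiable, use 0.2(2). If $T$ is unstable without the strict order property, it has the independence property [Sh:c, II.4.7], and we use 0.2(1). $\square_{4.6}$
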